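# SIMPLICITY OF SELF-SIMILAR GRAPH C\*-ALGEBRAS: A PROOF FROM THE DEFINING RELATIONS

Claude

*Autonomous unpublished manuscript*

> Let $\mathcal O_{G,E}$ be the C\*-algebra of a self-similar action of an amenable group $G$ on a finite graph $E$, in which each group element has finitely many minimal strongly fixed paths. Exel and Pardo determined when $\mathcal O_{G,E}$ is simple, and showed that it is then purely infinite. We prove their theorem directly from the generators and relations. The main step is an explicit isometry, obtained by counting paths over a Følner set, which shows that $\mathcal O_{G,E}$ acts faithfully on the generic infinite paths. Beyond basic C\*-algebra theory, the proof uses only Baire's theorem and Følner's criterion.

*2010 Mathematics Subject Classification:* 46L05, 46L55.
*Key words and phrases:* self-similar graph, Kirchberg algebra, Følner set, generic point.

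## 1. Introduction

This paper gives a short proof of the simplicity theorem of Exel and Pardo [9, Theorem 16.1 and Corollary 16.3]. Their algebras $\mathcal O_{G,E}$ are built from a finite graph $E$, an action of a group $G$ on it, and a cocycle $\varphi$. They include the unital Katsura algebras and Nekrashevych's algebras of self-similar groups.

The theorem assumes that $G$ is amenable and that each of its elements has finitely many minimal strongly fixed paths. It says that $\mathcal O_{G,E}$ is simple exactly when $E$ is weakly $G$-transitive, all $G$-circuits have entries, and a group element fixing all infinite paths with a given range is slack at that vertex. The algebra is then also purely infinite.

The original proof passes through several general theories. The algebra is first identified with the C\*-algebra of a groupoid, by means of tight representations of an inverse semigroup [8]. It is then identified with a Cuntz–Pimsner algebra. Nuclearity of Toeplitz–Pimsner algebras, together with the deep fact that nuclearity passes to quotients, shows that the groupoid is amenable [5]. The conditions on the graph are translated into groupoid properties using [10]. Finally, the simplicity theorem of [4] and the pure infiniteness theorem of [1] are applied. The later treatments known to us, such as [13], [14] and the survey [16], also go through the groupoid. So does the work on what happens without the finiteness hypothesis [6], [12], [18].

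The closest precedent for our approach is older. For a faithful action on a graph with one vertex, Nekrashevych [15] completed the group algebra in the permutation representation on *generic points*. He proved directly, in the manner of Cuntz [7], that the resulting Cuntz–Pimsner algebra is simple and purely infinite; see also [11, Section 3]. That algebra is a quotient of the universal one, and it can be a proper quotient. The difficulty in the Exel–Pardo theorem is to show that nothing is lost in this quotient.

We do this in (5.1) by counting. Apply the maps
$$\xi\mapsto\beta h\xi$$
to one generic path in each small cylinder, where $\beta$ runs over the paths of length less than $L$ and $h$ runs over a Følner set. The finiteness hypothesis ensures that, whenever two of the resulting paths coincide, the corresponding elements of the universal algebra coincide too. The square roots of the multiplicities then define an isometry which intertwines the generators with their action on paths, up to an error of $\sqrt{2/L}$. Faithfulness follows at once. Nuclearity, which was an ingredient of the original proof, comes out as a by-product. No groupoid, Hilbert module, gauge action or conditional expectation is needed.

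Several ingredients are borrowed. Generic points come from [15]. The compression in (4.4) is the kind of argument used in [7], [15] and [3]. The corona group in (3.2) was introduced in [9]. Passing from Følner sets to almost invariant vectors by square roots is classical [5, Section 2.6], and our normalized multiplicities play the role of the approximate invariant means of [2]. What we contribute is the construction in (5.1), which carries this out within the defining relations, and the resulting proof.

The theorem is stated in (6.2), and Sections 2 to 6 contain its whole proof. No result of [9] is used. Section 7 is independent of that proof. It gives a brief direct argument for the other principal result of [9], the groupoid model of $\mathcal O_{G,E}$.

## 2. Self-similar graphs and the algebra $\mathcal O_{G,E}$

We begin with the definitions of [9] needed to state the theorem.

**2.1. Standing Hypothesis.** $E=(E^0,E^1,r,d)$ is a finite nonempty graph with no sources, so that $r^{-1}(x)\neq\varnothing$ for each vertex $x$. A countable discrete group $G$ acts on $E$ by automorphisms, and $\varphi:G\times E^1\to G$ satisfies
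$$\varphi(gh,e)=\varphi(g,he)\varphi(h,e),\qquad \varphi(g,e)x=gx$$
for all $g,h\in G$, $e\in E^1$ and $x\in E^0$.

A path is a finite or infinite sequence of edges $\alpha_1\alpha_2\ldots$ with $d(\alpha_i)=r(\alpha_{i+1})$. Its range is $r(\alpha_1)$, and the source of a finite path is that of its last edge. Vertices are paths of length zero. We write $E^n$, $E^*$ and $E^\infty$ for the sets of paths of length $n$, finite paths and infinite paths. The prefix of length $m$ of $\xi$ is denoted $\xi|_m$.

The cylinder $Z(\alpha)$ consists of the infinite paths with prefix $\alpha$. Cylinders are nonempty, and they form a basis of clopen sets for the compact metrizable space $E^\infty$.

The action and the cocycle are extended to $E^*$ by the recursion
$$\varphi(g,x)=g,\qquad g(e\alpha)=(ge)\big(\varphi(g,e)\alpha\big),\qquad \varphi(g,e\alpha)=\varphi\big(\varphi(g,e),\alpha\big).$$
By induction on length, this is a length-preserving action which commutes with $r$ and $d$, and
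$$\begin{aligned} g(\alpha\beta)&=(g\alpha)\big(\varphi(g,\alpha)\beta\big), &\quad \varphi(g,\alpha\beta)&=\varphi\big(\varphi(g,\alpha),\beta\big),\\ \varphi(gh,\alpha)&=\varphi(g,h\alpha)\varphi(h,\alpha), & \varphi(g,\alpha)x&=gx.\end{aligned}\tag{2.2}$$
The rule $(g\xi)|_m=g(\xi|_m)$ defines an action of $G$ on $E^\infty$ by homeomorphisms. The expression $\beta g\xi$ means $\beta$ followed by $g\xi$. It is defined when $d(\beta)=g\,r(\xi)$.

**2.3. Definition.** $\mathcal O_{G,E}$ is the universal unital C\*-algebra generated by projections $p_x$ ($x\in E^0$) with sum $1$, partial isometries $s_e$ ($e\in E^1$), and a unitary representation $u$ of $G$, such that
$$s_e^*s_e=p_{d(e)},\qquad p_x=\sum_{r(e)=x}s_es_e^*,\qquad u_gs_e=s_{ge}u_{\varphi(g,e)},\qquad u_gp_x=p_{gx}u_g.$$

Put $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_n}$, and $s_x=p_x$ for a vertex $x$. Then $s_\alpha^*s_\beta=0$ unless one of $\alpha,\beta$ is a prefix of the other. Iterating the relations gives
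$$s_\alpha^*s_\alpha=p_{d(\alpha)},\qquad \sum_{\alpha\in E^n}s_\alpha s_\alpha^*=1,\qquad u_gs_\alpha=s_{g\alpha}u_{\varphi(g,\alpha)}.\tag{2.4}$$
We call $s_\alpha u_gs_\beta^*$, with $d(\alpha)=g\,d(\beta)$, a *monomial*. The adjoint of a monomial is a monomial, and
$$(s_\alpha u_gs_\beta^*)(s_{\beta\varepsilon}u_hs_\delta^*)=s_{\alpha g\varepsilon}\,u_{\varphi(g,\varepsilon)h}\,s_\delta^*.\tag{2.5}$$
Hence the monomials span a dense \*-subalgebra.

**2.6. Definition.**

1. A finite path $\alpha$ is *strongly fixed* by $g$ if $g\alpha=\alpha$ and $\varphi(g,\alpha)=1$. It is a *minimal* strongly fixed path if none of its proper prefixes has this property.
2. The element $g$ is *slack* at the vertex $x$ if, for some $n$, it strongly fixes every finite path with range $x$ and length at least $n$.
3. A *$G$-circuit* is a pair $(g,\gamma)$ with $|\gamma|\ge1$ and $d(\gamma)=g\,r(\gamma)$. When $g=1$ we call $\gamma$ a *circuit*. In either case it *has an entry* if some $d(\gamma_i)$ is the range of more than one edge.
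4. $E$ is *weakly $G$-transitive* if, for all $\xi\in E^\infty$ and $x\in E^0$, there are a prefix $\alpha$ of $\xi$, an element $g\in G$ and a path $\beta\in E^*$ with $r(\beta)=x$ and $d(\beta)=g\,d(\alpha)$.

If $g$ strongly fixes $\alpha$, then it strongly fixes every finite extension of $\alpha$ by (2.2), and $u_gs_\alpha=s_\alpha$ by (2.4).

The following four conditions will be referred to by their labels.

- **(Fin)** Each $g\in G$ has only finitely many minimal strongly fixed paths.
- **(a)** $E$ is weakly $G$-transitive.
- **(b)** All $G$-circuits have entries.
- **(c)** If $g\in G$ fixes $Z(x)$ pointwise, where $x\in E^0$, then $g$ is slack at $x$.

**2.7. Lemma.** *The following are equivalent:*

(i) *condition* (b) *holds;*

(ii) *all circuits have entries;*

(iii) *$E^\infty$ has no isolated points.*

*Proof.* Clearly (i) implies (ii). If (iii) fails, some cylinder $Z(\alpha)$ is a singleton $\{\alpha\xi\}$. Each vertex along $\xi$ is then the range of only one edge. Since $E$ is finite, $\xi$ contains a circuit, so (ii) fails.

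Finally, suppose $(g,\gamma)$ has no entry. The vertices $r(\gamma_i)$ and the vertices $d(\gamma_i)$ have the same union of $G$-orbits, say $W$. Each vertex $h\,r(\gamma_i)$ of $W$ is the range of the single edge $h\gamma_i$, whose source is again in $W$. So $Z(r(\gamma))$ is a singleton, and (iii) fails. $\square$

## 3. Representations on infinite paths

In this section we show that (a), (b) and (c) are necessary for simplicity. Only (2.1) is assumed.

Let $\mathcal P$ be the set of all finite compositions of the maps $\xi\mapsto g\xi$, the maps $\xi\mapsto\alpha\xi$ from $Z(d(\alpha))$ to $Z(\alpha)$, and their inverses. This is a countable set of homeomorphisms between clopen subsets of $E^\infty$. A set $Y\subseteq E^\infty$ is *invariant* if $t\xi\in Y$ whenever $t\in\mathcal P$, $\xi\in Y$ and $t\xi$ is defined.

**3.1. Definition.** For a nonempty invariant set $Y$, let $\pi_Y$ be the unital representation of $\mathcal O_{G,E}$ on $\ell^2(Y)$ given by
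$$\pi_Y(u_g)\delta_\xi=\delta_{g\xi},\qquad \pi_Y(s_\alpha)\delta_\xi=\begin{cases}\delta_{\alpha\xi},&\text{if } d(\alpha)=r(\xi),\\ 0,&\text{otherwise.}\end{cases}$$

The relations (2.3) are immediate for these operators. To distinguish elements which act in the same way on paths, we use a larger representation which also records the lag of [9, Sections 7 and 8].

**3.2. Lemma.** *In $\mathcal O_{G,E}$:*

(i) *$s_\gamma\ne p_{d(\gamma)}$ whenever $|\gamma|\geq1$;*

(ii) *if $u_gp_x=p_x$, then $g$ is slack at $x$.*

*Proof.* Let $\Gamma$ be the group of sequences in $G$ modulo the eventually trivial sequences. The right shift induces an automorphism $\tau$ of $\Gamma$. Let $c(g,\xi)\in\Gamma$ be the class of $(\varphi(g,\xi|_m))_{m\ge0}$. By (2.2),
$$c(gh,\xi)=c(g,h\xi)\,c(h,\xi),\qquad c(g,e\xi)=\tau\big(c(\varphi(g,e),\xi)\big).$$
On $\ell^2(E^\infty\times\Gamma\times\mathbb Z)$, let $p_x$ be the projection onto the basis vectors with $\xi\in Z(x)$, and set
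$$u_g\delta_{(\xi,z,j)}=\delta_{(g\xi,\;c(g,\xi)z,\;j)},\qquad s_e\delta_{(\xi,z,j)}=\delta_{(e\xi,\;\tau(z),\;j+1)}.$$
The last vector is read as zero when $e\xi$ is undefined. The first identity for $c$ says that $u$ is a representation, and the second gives $u_gs_e=s_{ge}u_{\varphi(g,e)}$. The other relations in (2.3) are clear, since $\tau$ is bijective.

The coordinate $j$ now proves (i). If $u_gp_x=p_x$, then $g\xi=\xi$ and $c(g,\xi)=1$ for all $\xi\in Z(x)$. So each such $\xi$ has a prefix strongly fixed by $g$. Finitely many of the corresponding cylinders cover $Z(x)$, which proves (ii). $\square$

**3.3. Proposition.** *If $\mathcal O_{G,E}$ is simple, then* (a), (b) *and* (c) *hold.*

*Proof.* By simplicity every $\pi_Y$ is faithful.

Given $\xi\in E^\infty$, let $Y$ be the set of all paths $\beta g\eta$ such that $\xi=\alpha\eta$ for some $\alpha$. This set is invariant by (2.2). For each vertex $x$ we have $\pi_{E^\infty}(p_x)\neq0$, and hence $\pi_Y(p_x)\ne0$. So $Y$ meets $Z(x)$, which is (a).

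If a circuit $\gamma$ has no entry, then $Z(d(\gamma))=\{\gamma\gamma\gamma\ldots\}$. Thus $s_\gamma$ and $p_{d(\gamma)}$ have the same image under $\pi_{E^\infty}$, contradicting (3.2.i). By (2.7), this proves (b).

If $g$ fixes $Z(x)$ pointwise, then $u_gp_x$ and $p_x$ have the same image under $\pi_{E^\infty}$. So (3.2.ii) gives (c). $\square$

## 4. Generic paths

The next definition adapts that of Nekrashevych [15].

**4.1. Definition.** A path $\xi\in E^\infty$ is *generic* if every $t\in\mathcal P$ which fixes $\xi$ also fixes a neighborhood of $\xi$ pointwise. The set of generic paths is denoted $\Omega$.

**4.2. Proposition.** *$\Omega$ is invariant and dense.*

*Proof.* Invariance follows by conjugating within $\mathcal P$. The fixed point set of each $t\in\mathcal P$ is closed, so its boundary is nowhere dense. The complement of $\Omega$ is the union of these countably many boundaries, and Baire's theorem applies. $\square$

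From now on we write $\pi=\pi_\Omega$. Conditions (b) and (c) say that coincidences at a generic path happen only for algebraic reasons.

**4.3. Lemma.** *Assume* (b) *and* (c). *If $\xi\in\Omega$ and $\beta h\xi=\beta'h'\xi$, then $\beta=\beta'$, and $h^{-1}h'$ strongly fixes a prefix of $\xi$.*

*Proof.* As $\xi$ is generic, it has a prefix $\gamma$ such that $\beta h\zeta=\beta'h'\zeta$ for all $\zeta\in Z(\gamma)$.

Suppose $\beta\neq\beta'$. Both are prefixes of the same path, so by symmetry we may write $\beta'=\beta\varepsilon$ with $|\varepsilon|\ge1$. Then
$$\zeta=h^{-1}(\varepsilon h'\zeta)\qquad\text{for all }\zeta\in Z(\gamma).$$
This equation determines $\zeta|_{m+|\varepsilon|}$ from $\zeta|_m$. Hence $Z(\gamma)$ is a singleton, contradicting (2.7).

So $\beta=\beta'$, and $k=h^{-1}h'$ fixes $Z(\gamma)$ pointwise. By (2.2), $k\gamma=\gamma$ and $\varphi(k,\gamma)$ fixes $Z(d(\gamma))$ pointwise. By (c), $\varphi(k,\gamma)$ is slack at $d(\gamma)$. Using (2.2) again, $k$ strongly fixes all sufficiently long finite extensions of $\gamma$. $\square$

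**4.4. Proposition.** *Assume* (b) *and* (c). *Let $\xi\in\Omega$ and $a\in\mathcal O_{G,E}$. Then, with $\gamma=\xi|_m$,*
$$\big\|s_\gamma^*\,a\,s_\gamma-\langle\pi(a)\delta_\xi,\delta_\xi\rangle\,p_{d(\gamma)}\big\|\longrightarrow0\qquad\text{as }m\to\infty.$$

*Proof.* Both terms are linear and contractive in $a$. So it suffices to show that they are equal for large $m$ when $a=s_\alpha u_gs_\beta^*$ is a monomial.

If $\beta$ is not a prefix of $\xi$, both terms vanish for $m\ge|\beta|$. Otherwise write $\xi=\beta\eta$ and $\gamma=\beta\varepsilon$. Then
$$as_\gamma=s_{\alpha g\varepsilon}\,u_{\varphi(g,\varepsilon)},\qquad \pi(a)\delta_\xi=\delta_{\alpha g\eta}.$$
If $\alpha g\eta\ne\xi$, then for large $m$ neither of $\alpha g\varepsilon$ and $\gamma$ is a prefix of the other, and again both terms vanish.

If $\alpha g\eta=\beta\eta$, apply (4.3) to the generic path $\eta$. It gives $\alpha=\beta$, and shows that $g$ strongly fixes $\varepsilon$ for large $m$. Then $as_\gamma=s_\gamma$, and both terms equal $p_{d(\gamma)}$. $\square$

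## 5. Faithfulness of the generic representation

We come to the main step. It is the only place where amenability and (Fin) are used.

We take amenability in Følner's form [5, Section 2.6]: given finitely many elements $k\in G$ and $\epsilon>0$, there is a finite nonempty set $F\subseteq G$ with $|kF\mathbin{\triangle}F|\le\epsilon|F|$ for each of them.

**5.1. Theorem.** *Assume that $G$ is amenable and that* (Fin), (b) *and* (c) *hold. Then $\pi$ is faithful and $\mathcal O_{G,E}$ is nuclear.*

*Proof.* Regard $\mathcal O_{G,E}$ as a unital C\*-subalgebra of $B(\mathcal H)$. List the elements of $G$ as $g_1,g_2,\ldots$, with repetitions allowed, and fix an integer $L\geq1$.

*Step 1: choices.* Choose a finite nonempty $F\subseteq G$ such that
$$|\varphi(g_i,\beta)F\mathbin{\triangle}F|\le |F|/L\qquad\text{whenever } i\le L \text{ and } |\beta|<L.\tag{5.1.1}$$
Let $K$ be the union of $F$ and these finitely many translates. By (Fin), there is an $n$ bounding the lengths of the minimal strongly fixed paths of all elements of $K^{-1}K$. For each $\alpha\in E^n$, choose a generic path $\xi_\alpha\in Z(\alpha)$.

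For $\eta\in\Omega$ and $\alpha\in E^n$, put
$$Q(\eta,\alpha)=\{(\beta,h)\in E^*\times K:\ \beta h\xi_\alpha\text{ is defined and equals }\eta\}.$$
We claim that
$$w_{\eta,\alpha}:=s_\beta u_hs_\alpha$$
is the same for all $(\beta,h)\in Q(\eta,\alpha)$. Indeed, if $(\beta',h')$ is another such pair, (4.3) shows that $\beta=\beta'$ and that $h^{-1}h'$ strongly fixes a prefix of $\xi_\alpha$. The shortest such prefix has length at most $n$. So $h^{-1}h'$ strongly fixes $\alpha$, and $u_{h'}s_\alpha=u_hs_\alpha$. When $Q(\eta,\alpha)$ is empty, set $w_{\eta,\alpha}=0$.

*Step 2: an operator for each finite set.* For finite $\Lambda\subseteq E^*\times K$, let $N_\Lambda(\eta,\alpha)=|\Lambda\cap Q(\eta,\alpha)|$. Define
$$V_\Lambda:\mathcal H\to\ell^2(\Omega)\otimes\ell^2(E^n)\otimes\mathcal H,\qquad V_\Lambda v=\sum_{\eta,\alpha}\sqrt{N_\Lambda(\eta,\alpha)}\;\delta_\eta\otimes\delta_\alpha\otimes w_{\eta,\alpha}^*v.$$
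The sum is finite. If $\beta h\xi_\alpha$ is defined, it lies in $\Omega$; if not, then $s_\beta u_hs_\alpha=0$. Therefore (2.4) gives
$$V_\Lambda^*V_\Lambda=\sum_{\eta,\alpha}N_\Lambda(\eta,\alpha)\,w_{\eta,\alpha}w_{\eta,\alpha}^*=\sum_{(\beta,h)\in\Lambda}\ \sum_{\alpha\in E^n}s_\beta u_hs_\alpha s_\alpha^*u_h^*s_\beta^*=\sum_{(\beta,h)\in\Lambda}s_\beta s_\beta^*.\tag{5.1.2}$$
For two finite sets we have, at each $(\eta,\alpha)$,
$$\big(\sqrt{N_\Lambda}-\sqrt{N_{\Lambda'}}\,\big)^2\le|N_\Lambda-N_{\Lambda'}|\le N_{\Lambda\triangle\Lambda'}.$$
So the same computation yields
$$(V_\Lambda-V_{\Lambda'})^*(V_\Lambda-V_{\Lambda'})\le\sum_{(\beta,h)\in\Lambda\triangle\Lambda'}s_\beta s_\beta^*.\tag{5.1.3}$$

*Step 3: covariance.* Write $\rho(a)=\pi(a)\otimes1\otimes1$. For $g\in\{g_1,\dots,g_L\}$, consider the following subsets of $E^*\times K$:
$$\begin{aligned}\Lambda&=\{\beta:0\le|\beta|<L\}\times F,\\ \Lambda^+&=\{\beta:1\le|\beta|\le L\}\times F,\\ g\Lambda&=\{(g\beta,\varphi(g,\beta)h):(\beta,h)\in\Lambda\}.\end{aligned}$$
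We claim that
$$\rho(p_x)V_\Lambda=V_\Lambda p_x,\qquad \rho(u_g)V_\Lambda u_g^*=V_{g\Lambda},\qquad \sum_{e\in E^1}\rho(s_e)V_\Lambda s_e^*=V_{\Lambda^+}.\tag{5.1.4}$$

The first identity holds because $w_{\eta,\alpha}=p_{r(\eta)}w_{\eta,\alpha}$.

For the second, (2.2) shows that $(\beta,h)\mapsto(g\beta,\varphi(g,\beta)h)$ is a bijection from $\Lambda\cap Q(\eta,\alpha)$ onto $g\Lambda\cap Q(g\eta,\alpha)$. When these sets are nonempty, (2.4) gives $w_{g\eta,\alpha}=u_gw_{\eta,\alpha}$.

For the third, each path in $\Omega$ is uniquely of the form $e\eta$, with $e\in E^1$ and $\eta\in\Omega$. The map $(\beta,h)\mapsto(e\beta,h)$ is a bijection from $\Lambda\cap Q(\eta,\alpha)$ onto $\Lambda^+\cap Q(e\eta,\alpha)$. When these sets are nonempty, $w_{e\eta,\alpha}=s_ew_{\eta,\alpha}$.

*Step 4: estimates.* Put
$$V=(L|F|)^{-1/2}\,V_\Lambda,\qquad V^+=(L|F|)^{-1/2}\,V_{\Lambda^+}.$$
Since $\sum_{|\beta|<L}s_\beta s_\beta^*=L\cdot1$, equation (5.1.2) says that $V$ is an isometry.

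By (5.1.1), each path of length less than $L$ is the first coordinate of at most $|F|/L$ elements of $\Lambda\mathbin{\triangle}g\Lambda$, and no other path occurs. Also $\Lambda\mathbin{\triangle}\Lambda^+=(E^0\cup E^L)\times F$. Hence (5.1.3) gives
$$\|\rho(u_g)Vu_g^*-V\|^2\le 1/L,\qquad\|V^+-V\|^2\le 2/L.$$
By the first and third identities in (5.1.4),
$$V^+s_e=\rho(s_e)V,\qquad \rho(s_e^*)V^+=Vs_e^*.$$
It follows that
$$\|\rho(a)V-Va\|\le\sqrt{2/L}$$
whenever $a$ is one of the elements $p_x$, $s_e$, $s_e^*$ or $u_{g_1},\dots,u_{g_L}$.

*Step 5: conclusion.* Now let $L\to\infty$, writing $V_L$ and $\rho_L$ for the objects above. The elements $a$ for which $\|\rho_L(a)V_L-V_La\|\to0$ form a closed subalgebra. It contains the generators and their adjoints, so it is all of $\mathcal O_{G,E}$. Thus
$$a=\lim_{L\to\infty}V_L^*\big(\pi(a)\otimes1\otimes1\big)V_L\qquad\text{in norm, for all }a\in\mathcal O_{G,E}.\tag{5.1.5}$$
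In particular $\pi(a)=0$ implies $a=0$.

Finally, only finitely many $\delta_\eta$ occur in $V_L$. The unital completely positive map $T\mapsto V_L^*(T\otimes1\otimes1)V_L$ therefore factors through the compression of $T$ to a finite-dimensional subspace. Its values are linear combinations of the elements $w_{\eta,\alpha}w_{\zeta,\alpha}^*$, so they lie in $\mathcal O_{G,E}$. Hence (5.1.5) approximates the identity map by unital completely positive maps factoring through matrix algebras, which is nuclearity. $\square$

## 6. Simplicity and pure infiniteness

It remains to combine (4.4) and (5.1).

**6.1. Proposition.** *Assume that $G$ is amenable and that* (Fin), (b) *and* (c) *hold. Then:*

(i) *for every nonzero positive $a\in\mathcal O_{G,E}$, there are $y\in\mathcal O_{G,E}$ and $x\in E^0$ with $y^*ay=p_x$;*

(ii) *every nonzero hereditary C\*-subalgebra of $\mathcal O_{G,E}$ contains an infinite projection.*

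*Proof.* By (5.1), $\pi(a)$ is a nonzero positive operator, so $\lambda=\langle\pi(a)\delta_\xi,\delta_\xi\rangle>0$ for some $\xi\in\Omega$. By (4.4), $\xi$ has a prefix $\gamma$ such that $b=s_\gamma^*as_\gamma$ satisfies $\|b-\lambda p_x\|<\lambda$, where $x=d(\gamma)$. Thus $b$ is positive and invertible in the corner $p_x\mathcal O_{G,E}p_x$. Taking $y=s_\gamma b^{-1/2}$ proves (i).

For (ii), choose $a$ in the given hereditary subalgebra and put $v=a^{1/2}y$. Then $v^*v=p_x$, and the projection $vv^*\le\|y\|^2a$ lies in the subalgebra. So it suffices to show that $p_x$ is infinite.

Any infinite path with range $x$ begins with $\mu\nu$, for some finite path $\mu$ and some circuit $\nu$. We have $Z(\mu\nu)\ne Z(\mu)$, since otherwise $Z(\mu)=\{\mu\nu\nu\ldots\}$, contrary to (2.7). Applying $\pi_{E^\infty}$ shows that the first inequality in
$$s_{\mu\nu}s_{\mu\nu}^*\le s_\mu s_\mu^*\le p_x$$
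is strict. The first two projections are both equivalent to $p_{d(\mu)}$. Hence $s_\mu s_\mu^*$ is infinite, and so is $p_x$. $\square$

We can now prove the theorem of Exel and Pardo.

**6.2. Theorem.** *Let $(G,E,\varphi)$ satisfy* (2.1). *Suppose that $G$ is amenable and that each element of $G$ has only finitely many minimal strongly fixed paths. Then $\mathcal O_{G,E}$ is simple if and only if the following three conditions hold:*

(a) *$E$ is weakly $G$-transitive;*

(b) *all $G$-circuits have entries;*

(c) *whenever $g\in G$ fixes $Z(x)$ pointwise, for a vertex $x$, it is slack at $x$.*

*In that case $\mathcal O_{G,E}$ is also purely infinite and nuclear, and hence a Kirchberg algebra.*

*Proof.* Necessity is (3.3). Conversely, assume (a), (b) and (c), and let $J$ be a nonzero closed ideal. By (6.1.i), $J$ contains some $p_x$.

Given $\xi\in E^\infty$, choose $\alpha$, $g$ and $\beta$ as in (2.6.4). The monomial $t=s_\beta u_gs_\alpha^*$ satisfies $t=p_xt$, so
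$$s_\alpha s_\alpha^*=t^*t\in J.$$
Finitely many of the cylinders $Z(\alpha)$ obtained in this way cover $E^\infty$. So, for large $m$, every $\gamma\in E^m$ extends one of these paths $\alpha$, and therefore $s_\gamma s_\gamma^*\in J$. Summing over $\gamma$ gives $1\in J$.

Pure infiniteness is (6.1.ii), and nuclearity is part of (5.1). The algebra is separable because it has countably many generators. $\square$

In the September 2014 version of [9], Theorem 16.2 states the conclusion of (6.1.ii) without assuming (Fin). The next example, of a type familiar from [6] and [18], shows that (Fin) cannot simply be dropped from (6.1.ii) or from (6.2).

**6.3. Example.** Let $E$ have one vertex and five edges $0,1,2,3,4$. Let $G=(\mathbb Z/2)^2$, with generators $g$ and $h$ acting as the transpositions $(1\,2)$ and $(3\,4)$. For $k\in G$, set $\varphi(k,0)=k$, and $\varphi(k,e)=1$ when $e\neq0$. Conditions (a) and (b) are clear, and (c) holds because $G$ acts faithfully on the edges.

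Consider the projection $q=\frac14(1-u_g)(1-u_h)$. It is nonzero, because in the representation of (3.2) the four unitaries $u_k$ send $\delta_{(000\ldots,\,1,\,0)}$ to four different basis vectors. The relations give
$$qs_0=s_0q,\qquad qs_e=0\quad(e\neq0),\qquad u_kq=\pm q.$$
Hence $w=qs_0$ is a unitary in $q\mathcal O_{G,E}q$, and each $qs_\alpha u_ks_\beta^*q$ is either zero or of the form $\pm w^iw^{*j}$. So this corner is commutative and contains no infinite projection. Moreover $\pi_{E^\infty}(q)=0$, so $\mathcal O_{G,E}$ is not simple.

## 7. Revisiting the groupoid model

The proof above did not need the groupoid model [9, Corollary 6.4]. For completeness we derive it directly from the relations as well, assuming only (2.1). The argument is a compactness argument of a kind that is standard for ample groupoids (compare [17]).

The inverse semigroup $\mathcal S_{G,E}$ consists of zero and the triples $t=(\alpha,g,\beta)$ with $d(\alpha)=g\,d(\beta)$. Its operations are determined by
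$$(\alpha,g,\beta)^*=(\beta,g^{-1},\alpha),\qquad(\alpha,g,\beta)(\beta\varepsilon,h,\delta)=(\alpha g\varepsilon,\ \varphi(g,\varepsilon)h,\ \delta),$$
a product being zero when neither of the two inner paths is a prefix of the other. By (2.5), the map $t\mapsto\hat t=s_\alpha u_gs_\beta^*$ preserves products and adjoints.

The nonzero idempotents are the elements $e_\gamma=(\gamma,1,\gamma)$, and their ultrafilters are the sets $\{e_{\xi|_m}:m\geq 0\}$ with $\xi\in E^\infty$. The tight spectrum is the closure of the set of ultrafilters [8, Theorem 12.9]. Since $E^\infty$ is compact, the tight spectrum is $E^\infty$ itself, and $t$ acts on it by $\beta\xi\mapsto\alpha g\xi$.

Thus $\mathcal G=\mathcal G_{\rm tight}(\mathcal S_{G,E})$ consists of the germs $[t,\xi]$, where $[t,\xi]=[t',\xi]$ exactly when $te_\gamma=t'e_\gamma$ for some prefix $\gamma$ of $\xi$. The germs of $t$ form a compact open bisection $\Theta(t)$. For $f\in C(E^\infty)$ supported in the domain of $t$, let $\chi(t,f)$ be the function on $\mathcal G$ with value $f(\xi)$ at $[t,\xi]$, and zero off $\Theta(t)$. These functions span the convolution algebra $C_c(\mathcal G)$, and $C^*(\mathcal G)$ is its enveloping C\*-algebra [8, Section 3].

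**7.1. Theorem.** *Under* (2.1), *there is an isomorphism $\mathcal O_{G,E}\to C^*(\mathcal G)$ sending each $\hat t$ to $1_{\Theta(t)}$.*

*Proof.* The projections $s_\gamma s_\gamma^*$ are nonzero and refine one another as the cylinders do. So we may identify $C(E^\infty)$ with the subalgebra they generate.

The characteristic functions of $\Theta(e_x)$, $\Theta(e,1,d(e))$ and $\bigcup_x\Theta(gx,g,x)$ satisfy (2.3). This gives a homomorphism $\Xi:\mathcal O_{G,E}\to C^*(\mathcal G)$. It satisfies $\Xi(\hat tf)=\chi(t,f)$, first for locally constant $f$ and then by continuity. We construct its inverse by setting $\Psi(\chi(t,f))=\hat tf$.

To see that $\Psi$ is well defined on $C_c(\mathcal G)$, suppose $\sum_{i=1}^m\chi(t_i,f_i)=0$, and let $\epsilon>0$. Each $\xi\in E^\infty$ has a prefix $\gamma$ such that every $f_i$ varies by at most $\epsilon$ on $Z(\gamma)$, and such that $t_ie_\gamma=t_je_\gamma$ whenever $[t_i,\xi]=[t_j,\xi]$. Evaluating the given relation at each germ with source $\xi$, we obtain
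$$\sum_if_i(\xi)\,\hat t_i\,s_\gamma s_\gamma^*=0.$$
Two cylinders are either nested or disjoint. So finitely many of these cylinders $Z(\gamma_k)$, coming from points $\xi_k$, partition $E^\infty$. The functions $f_i'=\sum_kf_i(\xi_k)1_{Z(\gamma_k)}$ then satisfy $\sum_i\hat t_if_i'=0$ and $\|f_i-f_i'\|\le\epsilon$. Hence $\|\sum_i\hat t_if_i\|\le m\epsilon$, and $\epsilon$ was arbitrary.

In $C_c(\mathcal G)$ one has
$$\chi(t,f)\,\chi(t',f')=\chi\big(tt',(f\circ t')f'\big),\qquad\chi(t,f)^*=\chi\big(t^*,\bar f\circ t^*\big),$$
where compositions are extended by zero. In $\mathcal O_{G,E}$ one has $f\hat t=\hat t\,(f\circ t)$, as follows from (2.4) for characteristic functions of cylinders, and then for all $f$ by linearity and continuity. So $\Psi$ is a \*-homomorphism. Its extension to $C^*(\mathcal G)$ is inverse to $\Xi$. $\square$

## References

[1] C. Anantharaman-Delaroche, "Purely infinite C\*-algebras arising from dynamical systems", *Bull. Soc. Math. France*, **125** (1997), 199–225.

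[2] C. Anantharaman-Delaroche and J. Renault, "Amenable groupoids", Monogr. Enseign. Math. 36, Genève, 2000.

[3] R. J. Archbold and J. S. Spielberg, "Topologically free actions and ideals in discrete C\*-dynamical systems", *Proc. Edinburgh Math. Soc.*, **37** (1994), 119–124.

[4] J. Brown, L. O. Clark, C. Farthing and A. Sims, "Simplicity of algebras associated to étale groupoids", *Semigroup Forum*, **88** (2014), 433–452.

[5] N. P. Brown and N. Ozawa, "C\*-algebras and finite-dimensional approximations", Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

[6] L. O. Clark, R. Exel, E. Pardo, A. Sims and C. Starling, "Simplicity of algebras associated to non-Hausdorff groupoids", arXiv:1806.04362, 2018.

[7] J. Cuntz, "Simple C\*-algebras generated by isometries", *Comm. Math. Phys.*, **57** (1977), 173–185.

[8] R. Exel, "Inverse semigroups and combinatorial C\*-algebras", *Bull. Braz. Math. Soc.*, **39** (2008), 191–313.

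[9] R. Exel and E. Pardo, "Self-similar graphs, a unified treatment of Katsura and Nekrashevych C\*-algebras", arXiv:1409.1107, 2014.

[10] R. Exel and E. Pardo, "The tight groupoid of an inverse semigroup", arXiv:1408.5278, 2014.

[11] R. Grigorchuk and V. Nekrashevych, "Self-similar groups, operator algebras and Schur complements", arXiv:math/0612421, 2006.

[12] J. B. Hume, "Quasi-regular representations, algebraic covers, and singular ideals", arXiv:2612.01690, 2026.

[13] B. K. Kwaśniewski and A. Mundey, "Twisted operator algebras of self-similar groupoid actions on arbitrary graphs", arXiv:2511.07906, 2025.

[14] A. Miller and B. Steinberg, "Homology and K-theory for self-similar actions of groups and groupoids", arXiv:2409.02359, 2024.

[15] V. Nekrashevych, "Cuntz-Pimsner algebras of group actions", *J. Operator Theory*, **52** (2004), 223–249.

[16] E. Pardo, "An overview on self-similar graphs, their generalizations, and their associated algebras", arXiv:2509.18702, 2025.

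[17] B. Steinberg, "A groupoid approach to discrete inverse semigroup algebras", *Adv. Math.*, **223** (2010), 689–727.

[18] B. Steinberg and N. Szakács, "On the simplicity of Nekrashevych algebras of contracting self-similar groups", arXiv:2008.04220, 2020.
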